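\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Higher order equations with reverse H\"older potentials]
{Sharp $L^p$-regularity for higher order elliptic equations with reverse H\"older potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $(-\Delta)^m+V$ on $\R^n$, where $V$ is a sectorial potential whose modulus belongs to the reverse H\"older class $\cB_q$. We prove that the maximal inequality $\|D^{2m}u\|_q+\|Vu\|_q\le c\|(-\Delta)^mu+Vu\|_q$ holds for every such $V$ if and only if $m=1$, $n\le\max\{2mq,2m+2\}$, or $(m,n)=(2,7)$. The same classification holds for nonnegative potentials, apart from the case $m=2$, $n=8$, $q<2$, which we do not decide. For general elliptic systems with constant coefficients the inequality holds when $n\le 2mq$, and this condition is necessary for the Lam\'e system with matrix potentials.
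\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with global $L^p$ estimates for the higher order Schr\"odinger type equation
\begin{equation}\label{maineq}
(-\Delta)^mu+Vu=f\quad\text{in }\R^n,
\end{equation}
where $m,n\ge1$. The potential $V$ is nonnegative or, more generally, takes values in a sector $\{\re z\ge\nu|z|\}$ with $\nu>0$. We assume only that $|V|$ belongs to a reverse H\"older class $\cB_q$, see \eqref{Bq}. The problem is to decide whether the \emph{maximal inequality}
\begin{equation}\label{max}
\|D^{2m}u\|_{p}+\|Vu\|_{p}\le c\,\|(-\Delta)^mu+Vu\|_{p},\qquad u\in C_0^\infty(\R^n),
\end{equation}
holds for $1<p\le q$. This is the natural range, since $V$ need not be locally integrable to a given power $p>q$.

For $m=1$ and $V\ge0$ the answer is known. After results for polynomial potentials, see \cite{Zh} and the account in \cite{AB}, Shen \cite{Sh1} proved \eqref{max} for $n\ge3$ and $q\ge\frac n2$. Auscher and Ben Ali \cite{AB} removed both restrictions. Their proof starts from the inequality $\|Vu\|_1\le\|-\Delta u+Vu\|_1$ and uses the subharmonicity of $|h|^2$ for solutions $h$ of the homogeneous equation.

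For $m\ge2$ the operator is usually written as $(-\Delta)^m+U^m$. Zhong \cite{Zh} treated $m=2$ with a nonnegative polynomial $U$. Reverse H\"older potentials were studied for $m=2$ by Sugano \cite{Su1} and by Liu and Ding \cite{LD}, who estimated $D^4(\Delta^2+U^2)^{-1}$ on $L^p$ for $n\ge5$, $U\in\cB_s$, $s\ge\frac n2$ and $1<p\le\frac s2$. Sugano \cite{Su2} later considered higher orders with $n\ge2m+1$. To our knowledge, all results of this kind require $U\in\cB_{n/2}$, and hence $V=U^m\in\cB_{n/(2m)}$, which is the analogue of Shen's restriction. More recently, Gregorio, Spina and Tacelli \cite{GST} identified the $L^p$ domain of $\Delta^2+V$ under pointwise bounds on the derivatives of $V$. These works leave open whether the theorem of Auscher and Ben Ali extends to higher order, that is, whether \eqref{max} holds when $q<\frac n{2m}$.

We show that the answer depends on the dimension. If $1<q<\frac n{2m}$, then \eqref{max} holds for all the potentials above and all $1<p\le q$ exactly when
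\begin{equation}\label{M}
m=1,\qquad\text{or}\qquad n\le 2m+2,\qquad\text{or}\qquad (m,n)=(2,7).
\end{equation}
For $n>2m$, these are the pairs for which $(-\Delta)^m$ has Maz'ya's weighted positivity property \cite{Ma,MD}. For all other pairs we construct a potential for which \eqref{max} fails at $p=q$, and this potential is positive unless $(m,n)=(2,8)$. If $q\ge\frac n{2m}$, we prove \eqref{max} for all $m$ and $n$, and in fact for elliptic systems with matrix potentials. In the positive cases we also obtain estimates for the intermediate derivatives, the $L^p$ domain, and generation of an analytic semigroup.

The obstacle in the positive direction is that the $L^1$ inequality, which comes from the maximum principle, is not available as a starting point. We avoid it by working with the measure $d\mu=|V|\,dx$. The operator $g\mapsto((-\Delta)^m+V)^{-1}(|V|g)$ is bounded on $L^2(\mu)$ by the energy estimate, and its adjoint has the same form. An $L^\infty$ estimate for homogeneous solutions then makes it bounded on $L^p(\omega\,d\mu)$ for every Muckenhoupt weight $\omega$ relative to $\mu$. The maximal inequality is the case $\omega=|V|^{p-1}$, for which the Muckenhoupt condition is precisely $|V|\in\cB_p$. The use of $L^\infty$ estimates with $\mu$-averages is taken from \cite[Section 5]{AB} and from Lee and Ok \cite[Lemma 3.4]{LO}. The real variable step is a variant of the criteria of Shen \cite{Sh2} and of Auscher and Martell \cite{AM}, and we prove it by Lerner's stopping time argument \cite{Le}.

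The counterexamples start from one solution whose modulus exceeds its limit at infinity, and compound this gain over many scales. The closest earlier construction is that of Li \cite{Li}, who obtained unbounded solutions of polyharmonic Dirichlet problems by removing a sequence of dilates of a compact set. Here the obstacle has to be a reverse H\"older weight, and we let the construction branch along a Cantor set in order to reach every exponent $q<\frac n{2m}$.

The results are stated in Section~\ref{sec2}. Homogeneous equations are treated in Section~\ref{sec3}, the $L^p$ estimates are proved in Section~\ref{sec4}, and the counterexamples are given in Section~\ref{sec5}.

\section{Main results}\label{sec2}

\subsection{Preliminaries}
We write $B_r$ for the open ball of radius $r$ about the origin, and $Q_r=(-r,r)^n$. Cubes have sides parallel to the axes, $tQ$ is the concentric dilate of $Q$, and $(g)_Q$ is the Lebesgue average of $g$ over $Q$. The norm of $L^p(\R^n)$ is $\|\cdot\|_p$, and $L^\infty_0$ is the space of bounded functions with compact support.

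Let $1<q<\infty$. A function $w\in L^q_{\rm loc}(\R^n)$ with $w>0$ a.e.\ belongs to $\cB_q$ if there is $b_q\ge1$ such that
\begin{equation}\label{Bq}
(w^q)_Q^{1/q}\le b_q\,(w)_Q\quad\text{for all cubes }Q.
\end{equation}
For such $w$ we put $d\mu=w\,dx$ and
\[
[g]_{r,Q}=\Big(\frac1{\mu(Q)}\int_Q|g|^r\,d\mu\Big)^{1/r},\qquad M_\mu g(x)=\sup_{Q\ni x}\,[g]_{1,Q}.
\]
It is classical that $w\in\cB_{q_1}$ for some $q_1>q$ and that $w$ belongs to the Muckenhoupt class $A_\tau$ for some $\tau>1$. The exponents and constants depend only on $n,q,b_q$, see \cite{Ge} and \cite[Chapter 7]{Gr}. In particular $\mu$ is doubling, and H\"older's inequality gives
\begin{equation}\label{Atau}
\big(|g|^{1/\tau}\big)_Q^{\,\tau}\le c\,[g]_{1,Q}.
\end{equation}

For $1<p<\infty$, a weight $\omega$ belongs to $A_p(\mu)$ if
\[
\sup_Q\ [\omega]_{1,Q}\,[\omega^{1-p'}]_{1,Q}^{\,p-1}<\infty .
\]
Then $\omega^{1-p'}\in A_{p'}(\mu)$. We use Muckenhoupt's theorem for doubling measures in the following form, see \cite{Ca}.

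\begin{lemma}\label{lem:muck}
If $\omega\in A_p(\mu)$, then $M_\mu$ is bounded on $L^p(\omega\,d\mu)$, and $\omega\in A_{p/r}(\mu)$ for some $r\in(1,p)$. The number $r$ and all bounds depend only on $n$, $p$, the doubling constant of $\mu$ and the $A_p(\mu)$ constant of $\omega$.
\end{lemma}

\subsection{Main results}
We consider operators
\[
L=(-1)^m\sum_{|\alpha|=|\beta|=m}A_{\alpha\beta}D^{\alpha+\beta}
\]
acting on $\C^N$-valued functions. The $A_{\alpha\beta}$ are constant real $N\times N$ matrices with $A_{\beta\alpha}=A_{\alpha\beta}^T$, and $\sum A_{\alpha\beta}\xi^{\alpha+\beta}$ is positive definite for all $\xi\in\R^n\setminus\{0\}$. The Hermitian form
\[
\fa(u,v)=\sum_{\alpha,\beta}\int\langle A_{\alpha\beta}D^\beta u,D^\alpha v\rangle\,dx
\]
then satisfies $\fa(u,u)\ge c^{-1}\|D^mu\|_2^2$ on $W^{m,2}(\R^n)$.

A measurable potential $V:\R^n\to\C^{N\times N}$ belongs to $\cS_q$ if its operator norm $|V|$ belongs to $\cB_q$ and, for some $\nu\in(0,1]$,
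\begin{equation}\label{sector}
\re\langle V(x)z,z\rangle\ge\nu|V(x)||z|^2\quad\text{for a.e. }x\text{ and all }z\in\C^N .
\end{equation}
For $N=1$ this class contains $\cB_q$. We define the Banach space
\[
\cD_p=\{u\in W^{2m,p}(\R^n):Vu\in L^p(\R^n)\}.
\]

\begin{theorem}\label{thm1}
Let $1<p\le q<\infty$ and $V\in\cS_q$. Assume that
\begin{itemize}
\item[(1)] $n\le2mq$, or
\item[(2)] $L=(-\Delta)^m$ and \eqref{M} holds.
\end{itemize}
Then, for all $\lambda\in\C$ with $\re\lambda\ge0$ and all $u\in\cD_p$,
\begin{equation}\label{mainest}
\sum_{k=0}^{2m}\big\|(|V|+|\lambda|)^{1-\frac k{2m}}D^ku\big\|_p\le c\,\|Lu+Vu+\lambda u\|_p,
\end{equation}
where $c$ depends only on $n,L,\nu,p,q$ and the constant $b_q$ of $|V|$. If moreover $\lambda\ne0$, then $L+V+\lambda:\cD_p\to L^p$ is bijective. The operator $-(L+V)$ with domain $\cD_p$ generates a bounded analytic semigroup on $L^p$, and $C_0^\infty$ is a core for it.
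\end{theorem}

The counterexamples concern three settings. In each of them, functions take values in a space $\K$ and potentials in an open cone $\cC$.
\begin{itemize}
\item[(A)] $L=(-\Delta)^m$ with $m=2$, $n\ge9$ or with $m\ge3$, $n\ge2m+3$. Here $\K=\R$ and $\cC=(0,\infty)$.
\item[(B)] $L=\Delta^2$ with $n=8$. Here $\K=\C$ and $\cC=\{\re z>0\}$.
\item[(C)] $L=-\Delta-\gamma\nabla\operatorname{div}$ with $\gamma>-1$, $\gamma\ne0$ and $n\ge3$, so that $m=1$. Here $\K=\R^n$ and $\cC$ consists of the real symmetric positive definite matrices.
\end{itemize}

\begin{theorem}\label{thm2}
In each of the settings {\rm(A)--(C)}, and for every $q\in(1,\frac n{2m})$, there are a $\cC$-valued potential $V\in\cS_q$ and functions $u_k\in C_0^\infty(B_1)$ such that
\[
\sup_k\big(\|u_k\|_q+\|Lu_k+Vu_k\|_q\big)<\infty\qquad\text{and}\qquad\|Vu_k\|_q\to\infty .
\]
\end{theorem}

The pairs $(m,n)$ in (A) and (B) are exactly those for which \eqref{M} fails. The two theorems therefore give the following classification.

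\begin{corollary}\label{cor}
Let $m,n\ge1$ and $1<q<\infty$. The following are equivalent.
\begin{itemize}
\item[(i)] For every scalar $V\in\cS_q$, inequality \eqref{max} holds for all $1<p\le q$.
\item[(ii)] For every scalar $V\in\cS_q$, inequality \eqref{max} holds for $p=q$.
\item[(iii)] $m=1$, or $n\le\max\{2mq,2m+2\}$, or $(m,n)=(2,7)$.
\end{itemize}
If $q\ge2$ or $(m,n)\ne(2,8)$, the equivalence also holds with $\cS_q$ replaced by the class $\cB_q$ of nonnegative potentials.
\end{corollary}

\begin{remark}
Our arguments do not decide the case of nonnegative potentials with $(m,n)=(2,8)$ and $1<q<2$. The quantity in \eqref{U0}, which we need to be larger than $2$, equals $2$ for this pair. Note also that Theorem~\ref{thm2} concerns $p=q$. We do not claim failure for every $p<q$.
\end{remark}

\begin{remark}
We record some special cases.
\begin{itemize}
\item[(i)] If $P\ne0$ is a polynomial and $\sigma>0$, then $|P|^\sigma\in\cB_q$ for all $q$. Hence Theorem~\ref{thm1} applies to this potential for all $L$, $n$ and $p$.
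\item[(ii)] Under \eqref{M}, inequality \eqref{max} holds for $V=|x|^{-\sigma}$ whenever $\sigma<\frac np$, even if $\sigma\ge2m$.
\item[(iii)] For the Lam\'e operator in (C), the $L^q$ estimate holds for all $V\in\cS_q$ if and only if $q\ge\frac n2$. Thus Shen's restriction cannot be removed for second order systems.
\end{itemize}
\end{remark}

\section{Estimates for homogeneous equations}\label{sec3}

In Sections~\ref{sec3} and \ref{sec4} we fix $V\in\cS_q$ and $\lambda\ne0$ with $\re\lambda\ge0$, and set
\[
V_\lambda=V+\lambda I,\qquad w=|V|+|\lambda|,\qquad d\mu=w\,dx,\qquad X=W^{m,2}(\R^n)\cap L^2(\mu).
\]
By Minkowski's inequality, $w$ satisfies \eqref{Bq} with the same $b_q$ as $|V|$. Let $\vartheta=\frac12\arcsin\nu$, and let $\zeta=e^{-i\vartheta}$ if $\im\lambda\ge0$ and $\zeta=e^{i\vartheta}$ otherwise. Both $\zeta\lambda$ and $\zeta\langle Vz,z\rangle$ lie in the sector $|\arg|\le\frac\pi2-\vartheta$. Hence, with $\nu_0=\nu\sin\vartheta$,
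\begin{equation}\label{coercive}
|V_\lambda|\le w,\quad\ \re\langle V_\lambda z,z\rangle\ge0,\quad\ \re\big(\zeta\langle V_\lambda z,z\rangle\big)\ge\nu_0w|z|^2,\quad\ \re\zeta\ge\tfrac12 .
\end{equation}
The constants $c$ in this section depend only on $n,L,\nu,q,b_q$. These data do not change if $(V,\lambda)$ is replaced by $(V^*,\bar\lambda)$ or by $(r^{2m}V(x_0+r\,\cdot),r^{2m}\lambda)$.

A \emph{solution} in an open cube $Q$ is a function $h\in W^{m,2}(Q)\cap L^2(Q,\mu)$ such that
\begin{equation}\label{homo}
\fa(h,\varphi)+\int\langle V_\lambda h,\varphi\rangle\,dx=0
\end{equation}
for all $\varphi\in X$ with compact support in $Q$. We shall use the following iteration lemma, see \cite[Lemma 6.1]{Gi}.

\begin{lemma}\label{lem:iter}
Let $\Phi:[s,t]\to[0,\infty)$ be bounded and $\beta>0$. If
\[
\Phi(s_1)\le\tfrac12\Phi(s_2)+C(s_2-s_1)^{-\beta}\quad\text{whenever }s\le s_1<s_2\le t,
\]
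then $\Phi(s)\le c(\beta)\,C(t-s)^{-\beta}$.
\end{lemma}

\begin{lemma}[Caccioppoli estimate]\label{lem:cacc}
If $h$ is a solution in $Q_2$ and $1\le s<t\le2$, then
\[
\|h\|_{W^{m,2}(Q_s)}+\|h\|_{L^2(Q_s,\mu)}\le c\,(t-s)^{-m}\|h\|_{L^2(Q_t)} .
\]
\end{lemma}

\begin{proof}
Let $s\le s_1<s_2\le t$ and $d=s_2-s_1$, and let $\|\cdot\|$ be the norm of $L^2(Q_{s_2})$. Take a real $\eta\in C_0^\infty(Q_{s_2})$ with $\eta=1$ on $Q_{s_1}$ and $|D^j\eta|\le cd^{-j}$ for $j\le m$. We use Leibniz' rule and the interpolation inequality
\[
d^{j-m}\|D^jh\|\le\epsilon\|D^mh\|+c(\epsilon)d^{-m}\|h\|,\qquad j<m,\quad\epsilon>0,
\]
to obtain, for every $\epsilon>0$,
\begin{align*}
|\fa(\eta h,\eta h)-\fa(h,\eta^2h)|&\le c\sum_{i\le m,\ j<m}d^{i+j-2m}\|D^ih\|\,\|D^jh\|\\
&\le\epsilon\|D^mh\|^2+c(\epsilon)d^{-2m}\|h\|^2 .
\end{align*}
Now put $\varphi=\eta^2h$ in \eqref{homo}, multiply by $\zeta$ and take real parts. For small $\epsilon$, \eqref{coercive} gives
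\[
\int_{Q_{s_1}}\big(|D^mh|^2+w|h|^2\big)dx\le\frac12\int_{Q_{s_2}}|D^mh|^2\,dx+\frac c{d^{2m}}\int_{Q_t}|h|^2\,dx .
\]
We conclude by Lemma~\ref{lem:iter} and, for the lower derivatives, by interpolation.
\end{proof}

The next lemma says that solutions are small where the potential is large. Estimates of this type are derived in \cite{AB,Sh1} from Fefferman--Phong inequalities.

\begin{lemma}\label{lem:decay}
Let $h$ be a solution in $Q_2$ and $\kappa=(w)_{Q_2}$. For every $l>0$,
\[
\|h\|_{L^2(Q_{3/2})}\le c(l)\,(1+\kappa)^{-l}\|h\|_{L^2(Q_2)} .
\]
\end{lemma}

\begin{proof}
We may assume $\kappa\ge1$. Let $\frac32\le s<t\le2$. From \eqref{Atau} with $g=|h|^2$, the doubling property and Sobolev's inequality we have
\[
\|h\|_{L^{2/\tau}(Q_s)}\le c\kappa^{-1/2}\|h\|_{L^2(Q_s,\mu)},\qquad\|h\|_{L^{2+2/n}(Q_s)}\le c\|h\|_{W^{m,2}(Q_s)} .
\]
Since $\frac2\tau<2<2+\frac2n$, H\"older's inequality and Lemma~\ref{lem:cacc} give
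\[
\|h\|_{L^2(Q_s)}\le c\kappa^{-\sigma}(t-s)^{-m}\|h\|_{L^2(Q_t)}
\]
with $\sigma=\sigma(n,\tau)>0$. Apply this $\lceil l/\sigma\rceil$ times with equally spaced radii.
\end{proof}

For assumption (2) of Theorem~\ref{thm1} we need the weighted positivity of the polyharmonic operator, due to Maz'ya and to Maz'ya and Donchev \cite{Ma,MD}. We include a proof of the version used here.

\begin{lemma}\label{lem:mazya}
Let $n>2m$ and assume \eqref{M}. For all $u\in C_0^\infty(\R^n,\C^N)$ and $y\in\R^n$,
\[
|u(y)|^2\le c\,\re\int\langle(-\Delta)^mu,u\rangle\,|x-y|^{2m-n}\,dx .
\]
\end{lemma}

\begin{proof}
It suffices to take $y=0$ and $u$ real and scalar. Expand $u=\sum_Yu_Y(t)Y(x/|x|)$, $t=\log|x|$, in a real orthonormal basis of spherical harmonics. The integral equals $\sum_Y\int_\R u_YP_k(\partial_t)u_Y\,dt$, where $k=\deg Y$ and
\[
P_k(z)=\prod_{j=0}^{m-1}(k+2j-z)(k+2j+d+z),\qquad d=n-2m .
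\]
Each $u_Y$ vanishes for large $t$. As $t\to-\infty$ it converges exponentially, with all derivatives, to a constant, which is zero unless $k=0$. So the odd parts of the $P_k$ contribute only $-\frac12P_0'(0)|\partial B_1|\,u(0)^2$, and $P_0'(0)<0$. By Plancherel's theorem, the even parts make a nonnegative contribution provided that $\re P_k(i\xi)\ge0$ for $\xi>0$. When $k=0$ we apply that theorem to $u_Y'$, which is possible because $P_0(0)=0$.

The function $\phi(a)=\arg(a+i\xi)$ decreases from $\frac\pi2$ to $0$ on $[0,\infty)$, and
\[
-\arg P_k(i\xi)=\sum_{j=0}^{m-1}\big(\phi(k+2j)-\phi(k+2j+d)\big).
\]
If $m=1$ or $d\le2$, the intervals $(k+2j,k+2j+d)$ are disjoint, so the sum lies in $[0,\frac\pi2]$. If $(m,n)=(2,7)$, then
\[
\re P_k(i\xi)=\big(k(k+5)+\xi^2\big)\big((k+2)(k+3)+\xi^2\big)-5\xi^2\ge0 .\qedhere
\]
\end{proof}

We can now prove the estimate on which Section~\ref{sec4} rests.

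\begin{theorem}\label{thm:sup}
Assume {\rm(1)} or {\rm(2)} of Theorem~\ref{thm1}. If $Q$ is a cube and $h$ is a solution in $3Q$, then
\[
\|h\|_{L^\infty(Q)}\le c\,[h]_{1,3Q}.
\]
\end{theorem}

\begin{proof}
We first show that every solution in $Q_2$ satisfies
\begin{equation}\label{LB}
\|h\|_{L^\infty(Q_1)}\le c\,\|h\|_{L^2(Q_2)} .
\end{equation}

\noindent\textbf{Case 1. $n\le2mq$.}
Choose $q_1>q$ with $w\in\cB_{q_1}$. Then $\|w\|_{L^{q_1}(Q_2)}\le c\kappa$, where $\kappa=(w)_{Q_2}$, and $\frac{2m}n-\frac1{q_1}>0$. Choose exponents $1<s_0<\dots<s_l=q_1$ with
\[
\frac1{s_0}=\frac12+\frac1{2q_1},\qquad\frac1{s_j}-\frac1{s_{j+1}}<\frac{2m}n-\frac1{q_1},
\]
and put $\frac1{r_j}=\frac1{s_j}-\frac1{q_1}$. Then $r_l=\infty$, and $W^{2m,s_j}$ embeds locally into $L^{r_{j+1}}$. Let $K_j=Q_{5/4-j/(4l)}$. H\"older's inequality and Lemma~\ref{lem:cacc} give
\[
\|wh\|_{L^{s_0}(K_0)}\le\|w\|_{L^{q_1}(K_0)}^{1/2}\|h\|_{L^2(K_0,\mu)}\le c\kappa^{1/2}\|h\|_{L^2(Q_{3/2})} .
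\]
Since $Lh=-V_\lambda h$ in the sense of distributions, interior $W^{2m,s_j}$ regularity for $L$ and H\"older's inequality give successively
\begin{align*}
\|h\|_{L^{r_{j+1}}(K_{j+1})}&\le c\|wh\|_{L^{s_j}(K_j)}+c\|h\|_{L^2(K_j)},\\
\|wh\|_{L^{s_{j+1}}(K_{j+1})}&\le c\kappa\|h\|_{L^{r_{j+1}}(K_{j+1})}.
\end{align*}
Therefore $\|h\|_{L^\infty(Q_1)}\le c(1+\kappa)^l\|h\|_{L^2(Q_{3/2})}$, and \eqref{LB} follows from Lemma~\ref{lem:decay}.

\smallskip
\noindent\textbf{Case 2. $L=(-\Delta)^m$, $n>2m$ and \eqref{M} holds.}
Let $0\le\psi\in C_0^\infty(Q_1)$ with $\int\psi\,dx=1$, and let $\Psi=|\cdot|^{2m-n}*\psi$. This function is smooth and positive. Outside $Q_{3/2}$, its derivatives of order at most $m$ are bounded independently of $\psi$. Take a real $\eta\in C_0^\infty(Q_{7/4})$ with $\eta=1$ on $Q_{3/2}$. Integrating Lemma~\ref{lem:mazya} against $\psi(y)\,dy$ and approximating $\eta h$ in $W^{m,2}$, we get
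\[
\int|h|^2\psi\,dx\le c\,\re\fa(\eta h,\Psi\eta h).
\]
The integrands of $\fa(\eta h,\Psi\eta h)$ and $\fa(h,\eta^2\Psi h)$ coincide on $Q_{3/2}$. Moreover $\re\fa(h,\eta^2\Psi h)\le0$ by \eqref{homo} and \eqref{coercive}. Hence
\[
\int|h|^2\psi\,dx\le c\|h\|_{W^{m,2}(Q_{7/4})}^2\le c\|h\|_{L^2(Q_2)}^2 .
\]
Since $\psi$ is arbitrary, \eqref{LB} follows.

\smallskip
Now let $h$ be a solution in $3Q$. By scaling we may take $Q=Q_1$. Applying \eqref{LB} on small cubes, we see that $h\in L^\infty(Q_2)$. Together with Young's inequality it also gives, for $1\le s<t\le2$,
\[
\|h\|_{L^\infty(Q_s)}\le\frac{c\,\|h\|_{L^2(Q_t)}}{(t-s)^{n/2}}\le\frac12\|h\|_{L^\infty(Q_t)}+\frac c{(t-s)^{n\tau}}\Big(\int_{Q_3}|h|^{1/\tau}dx\Big)^\tau .
\]
Lemma~\ref{lem:iter} and \eqref{Atau} complete the proof.
\end{proof}

\section{$L^p$ estimates}\label{sec4}

Throughout this section we assume (1) or (2) of Theorem~\ref{thm1}.

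\subsection{Weighted estimates}
By \eqref{coercive} and the Lax--Milgram lemma, for each $g\in L^2(\mu)$ there is a unique $Tg\in X$ such that
\[
\fa(Tg,\varphi)+\int\langle V_\lambda Tg,\varphi\rangle\,dx=\int\langle g,\varphi\rangle\,d\mu\quad\text{for all }\varphi\in X .
\]
It satisfies $\|Tg\|_{L^2(\mu)}\le\nu_0^{-1}\|g\|_{L^2(\mu)}$. Since $\fa$ is Hermitian, the adjoint of $T$ in $L^2(\mu)$ is the operator defined in the same way from $(V^*,\bar\lambda)$.

\begin{lemma}\label{lem:sparse}
Let $1<r<p<\infty$ and $\omega\in A_{p/r}(\mu)$. Suppose that $\|Tg\|_{L^r(\mu)}\le c_r\|g\|_{L^r(\mu)}$ for all $g\in L_0^\infty$. Then
\begin{equation}\label{weighted}
\|Tg\|_{L^p(\omega\,d\mu)}\le c\,\|g\|_{L^p(\omega\,d\mu)},\qquad g\in L_0^\infty,
\end{equation}
where $c$ depends also on $p,r,c_r$ and the $A_{p/r}(\mu)$ constant of $\omega$.
\end{lemma}

\begin{proof}
For a cube $Q$ put
\[
g_Q=g\one_{3Q},\qquad a_Q=[g]_{r,3Q},\qquad \Phi_Q=|g_Q|+|Tg_Q| .
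\]
Then $\int \Phi_Q^r\,d\mu\le c\,a_Q^r\mu(Q)$. Let $\mathcal P(Q)$ be the family of maximal dyadic subcubes $P$ of $Q$ with $[\Phi_Q]_{r,3P}>Ka_Q$. These cubes lie in $\{M_\mu(\Phi_Q^r)>K^ra_Q^r\}$. Since $M_\mu$ is of weak type $(1,1)$, we can fix $K$, independently of $Q$ and $g$, so that
\begin{equation}\label{half}
\sum_{P\in\mathcal P(Q)}\mu(P)\le\tfrac12\mu(Q).
\end{equation}
By maximality and doubling, $[\Phi_Q]_{r,3P}\le c\,a_Q$ for $P\in\mathcal P(Q)$. By Lebesgue's differentiation theorem, $|Tg_Q|\le Ka_Q$ a.e.\ on $E_Q=Q\setminus\bigcup\mathcal P(Q)$.

Let $P\in\mathcal P(Q)$. The function $g_Q-g_P$ vanishes on $3P$, so $T(g_Q-g_P)$ is a solution there. Theorem~\ref{thm:sup} and the hypothesis give
\[
\|Tg_Q-Tg_P\|_{L^\infty(P)}\le c[Tg_Q]_{r,3P}+c[Tg_P]_{r,3P}\le c[\Phi_Q]_{r,3P}\le c\,a_Q .
\]
Consequently
\[
|Tg_Q|\one_Q\le c\,a_Q\one_Q+\sum_{P\in\mathcal P(Q)}|Tg_P|\one_P\quad\text{a.e.}
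\]
We iterate this inequality, starting from a cube $Q^0$ that contains the support of $g$. By \eqref{half}, the remainder after $k$ steps vanishes outside a set of $\mu$-measure at most $2^{-k}\mu(Q^0)$. Hence $|Tg|\le c\sum_{Q\in\mathcal F}a_Q\one_Q$ a.e.\ on $Q^0$, where $\mathcal F$ consists of $Q^0$ and all selected cubes. The sets $E_Q$, $Q\in\mathcal F$, are disjoint, and $\mu(Q)\le2\mu(E_Q)$. For $\phi\ge0$ it follows that
\begin{align*}
\int_{Q^0}|Tg|\phi\,d\mu&\le c\sum_{Q\in\mathcal F}\mu(E_Q)\,[g]_{r,3Q}[\phi]_{1,Q}\le c\int\big(M_\mu|g|^r\big)^{1/r}M_\mu\phi\,d\mu\\
&\le c\,\|g\|_{L^p(\omega\,d\mu)}\|\phi\|_{L^{p'}(\omega^{1-p'}d\mu)} .
\end{align*}
In the last step we used H\"older's inequality and Lemma~\ref{lem:muck}, for $\omega\in A_{p/r}(\mu)$ and for $\omega^{1-p'}\in A_{p'}(\mu)$. We obtain \eqref{weighted} by duality, letting $Q^0$ increase to $\R^n$.
\end{proof}

\begin{theorem}\label{thm:weighted}
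Estimate \eqref{weighted} holds for every $1<p<\infty$ and every $\omega\in A_p(\mu)$. The constant depends only on $n,L,\nu,p,q,b_q$ and the $A_p(\mu)$ constant of $\omega$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:sparse} with $r=2$ and $\omega=1$ shows that $T$ is bounded on $L^p(\mu)$ for $2<p<\infty$. The same holds for the adjoint of $T$. By duality, the hypothesis of Lemma~\ref{lem:sparse} is satisfied for every $r\in(1,\infty)$. Apply the lemma again, with the number $r$ given by Lemma~\ref{lem:muck}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm1}}
We divide the proof into three steps.

\smallskip
\noindent\textit{Step 1. The terms $k=0$ and $k=2m$.}
Let $\omega=w^{p-1}$, so that $\omega\,d\mu=w^p\,dx$ and $\omega^{1-p'}=w^{-1}$. Since $p\le q$,
\[
[\omega]_{1,Q}\,[\omega^{1-p'}]_{1,Q}^{\,p-1}=\frac{(w^p)_Q}{(w)_Q^p}\le b_q^p .
\]
Thus $\omega\in A_p(\mu)$, and Theorem~\ref{thm:weighted} and Lemma~\ref{lem:muck} give
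\begin{equation}\label{key}
\|wTg\|_p+\|wM_\mu g\|_p\le c\,\|wg\|_p,\qquad g\in L_0^\infty .
\end{equation}
If $u\in C_0^\infty$, then $g=w^{-1}(Lu+V_\lambda u)$ belongs to $L_0^\infty$ and $u=Tg$. Hence $\|wu\|_p\le c\|Lu+V_\lambda u\|_p$. Mikhlin's multiplier theorem then gives
\[
\|D^{2m}u\|_p\le c\|Lu\|_p\le c\|Lu+V_\lambda u\|_p .
\]

\smallskip
\noindent\textit{Step 2. Intermediate derivatives.}
We use a pointwise interpolation inequality in the spirit of \cite{Ka}. Let $u\in C_0^\infty$, let $Q$ be the cube with center $x$ and side $r$, and let $M$ be the Hardy--Littlewood maximal operator. The averaged Taylor polynomial $P$ of $u$ on $Q$, of degree less than $2m$, satisfies
\[
|D^k(u-P)(y)|\le c\int_Q|y-z|^{2m-k-n}|D^{2m}u(z)|\,dz,\qquad y\in Q,\quad k<2m,
\]
see \cite[Chapter 4]{BS}. Therefore
\[
r^k|D^k(u-P)(x)|+(|u-P|)_Q\le c\,r^{2m}M(D^{2m}u)(x).
\]
By the equivalence of quasi-norms on polynomials of bounded degree and by \eqref{Atau},
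\[
r^k|D^kP(x)|\le c\big(|P|^{1/\tau}\big)_Q^{\,\tau}\le c\,M_\mu u(x)+c\,(|u-P|)_Q .
\]
The choice $r=w(x)^{-1/(2m)}$ yields
\[
w^{1-\frac k{2m}}|D^ku|\le c\,wM_\mu u+c\,M(D^{2m}u)\quad\text{a.e.}
\]
Together with \eqref{key} and Step 1, this proves \eqref{mainest} for $u\in C_0^\infty$ and $\lambda\ne0$. The case $\lambda=0$ follows by letting $\lambda\downarrow0$.

\smallskip
\noindent\textit{Step 3. Density and solvability.}
By Hedberg's truncation theorem \cite{He}, see also \cite{BB}, every real $u\in W^{2m,p}(\R^n)$ is the limit in $W^{2m,p}$ of bounded, compactly supported functions $u_j$ with $|u_j|\le|u|$. We apply this to the real and imaginary parts of the components of $u\in\cD_p$, and then mollify. By \eqref{sector} we have $|V||u|\in L^p$, and $|V|\in L^p_{\rm loc}$. So dominated convergence shows that $C_0^\infty$ is dense in $\cD_p$. Fatou's lemma now extends \eqref{mainest} to $\cD_p$.

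Let $\lambda\ne0$. By \eqref{mainest}, the map $L+V_\lambda:\cD_p\to L^p$ is injective and has closed range. If $f\in L_0^\infty$ and $u=T(f/w)$, then $wu\in L^p$ by \eqref{key}. Hence $u$ and $Lu=f-V_\lambda u$ belong to $L^p$, so $u\in\cD_p$. The range is therefore dense, and the map is bijective. Finally, \eqref{mainest} gives $\|\lambda(L+V+\lambda)^{-1}\|\le c$ for $\re\lambda>0$. This is the standard criterion for generation of a bounded analytic semigroup.\qed

\section{Counterexamples}\label{sec5}

We treat the settings (A)--(C) together, with $1<q<\frac n{2m}$. We regard $\K$ as a real Euclidean space, so that $a\cdot b=\re(a\bar b)$ in (B). Fix a unit vector $e\in\K$, with $e=1$ in (A) and (B). Let $\Gamma$ be the fundamental solution of $L$ that is homogeneous of degree $2m-n$. The three settings have two properties in common.
\begin{itemize}
\item[(P1)] On $\{(a,b)\in\K^2:a\cdot b>0\}$ there is a smooth $\cC$-valued map $\mathsf V$ with $\mathsf V(a,b)a=b$. We take $\mathsf V=b/a$ in (A) and (B), and $\mathsf V=\frac{b\otimes b}{a\cdot b}+I-\frac{a\otimes a}{|a|^2}$ in (C).
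\item[(P2)] For every unit vector $a\in\K$ there are orthogonal maps $R$ of $\K$ and $O$ of $\R^n$ such that $R\,e=a$, $R\,\cC R^{-1}=\cC$, and $u\mapsto Ru(O^{-1}\cdot)$ commutes with $L$. In (A) and (B), $R$ is multiplication by $a$ and $O=I$. In (C), $R=O$.
\end{itemize}

\subsection{A solution that exceeds its limit at infinity}

\begin{lemma}\label{lem:seed}
There are $V_0\in C_0^\infty(B_3)$ and a smooth function $h_0=e+\varphi$ with $Lh_0+V_0h_0=0$ in $\R^n$ such that:
\begin{itemize}
\item[(i)] $V_0$ is $\cC$-valued on $\overline{B_2}$, and it is a nonnegative real scalar near the origin and outside $B_1$;
\item[(ii)] $|\varphi(x)|\le\frac1{10}$ and $|D^k\varphi(x)|\le c|x|^{2m-n-k}$ for $|x|\ge1$ and $0\le k\le2m$;
\item[(iii)] $|h_0(0)|>1$.
\end{itemize}
\end{lemma}

\begin{proof}
We first find finitely many $b_i\in\K$ and $0\le\sigma_i\in C_0^\infty(\R^n\setminus\{0\})$ such that $h_1=e-\Gamma*\sum_i\sigma_ib_i$ satisfies
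\begin{equation}\label{h1}
b_i\cdot h_1>0\ \text{ on }\operatorname{supp}\sigma_i,\qquad|h_1(0)|>1 .
\end{equation}
In (A) and (B), let $U$ be the convolution of $\Gamma$ with surface measure on $\partial B_1$, normalized so that $U=1$ on $\partial B_1$. It is continuous because $n-2m<n-1$. For $|x|=1$, the mean of $|x-y|^{2j-n}$ over $y\in\partial B_1$ is, in terms of the beta function,
\[
I_j=4^{\,j-\frac n2}\,\mathrm B\big(j-\tfrac12,\tfrac{n-1}2\big)\big/\mathrm B\big(\tfrac{n-1}2,\tfrac{n-1}2\big).
\]
We have $I_1=1$ by Newton's theorem, and $I_{j+1}/I_j=\frac{4(2j-1)}{n+2j-2}$. Hence
\begin{equation}\label{U0}
U(0)=\frac1{I_m}=\prod_{j=1}^{m-1}\frac{n+2j-2}{4(2j-1)}=\prod_{j=m}^{2m-2}\Big(1+\frac{n-2m}{2j}\Big).
\end{equation}

\smallskip
\noindent\textbf{Setting (A).}
We claim that $U(0)>2$. For $m=2$ we have $U(0)=\frac n4>2$. For $m\ge3$ it suffices to take $n=2m+3$. The last product in \eqref{U0} then equals $\frac{33}{16}$ for $m=3$, and it increases with $m$ because $(1+\frac3{4m-2})(1+\frac3{4m})>1+\frac3{2m}$. This proves the claim.

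Choose $2/U(0)<b_1<1$. The function $1-b_1U$ is positive on $\partial B_1$ and less than $-1$ at the origin. A sufficiently fine mollification of it satisfies \eqref{h1}.

\smallskip
\noindent\textbf{Setting (B).}
Here $U$ is radial and biharmonic in $B_1$, with $U(0)=2$, and $U(x)=|x|^{-4}U(x/|x|^2)$. So $U=2-|x|^2$ in $B_1$ and $U=2|x|^{-4}-|x|^{-6}$ outside $B_1$. For small $\epsilon>0$ put
\[
h(x)=1-b_1U(x)-b_2U(\sqrt2\,x),\qquad b_1=\tfrac{1+i}2(1-7\epsilon),\qquad b_2=(14+4i)\epsilon .
\]
On $|x|=1$ we have $h=1-b_1-\frac38b_2$, so $b_1\cdot h=\frac\epsilon8(1-7\epsilon)>0$. On $|x|=1/\sqrt2$ we have $h=1-\frac32b_1-b_2$, so $b_2\cdot h=\frac\epsilon2+O(\epsilon^2)>0$. Finally, $\im h(0)=-(1+\epsilon)$. Again a fine mollification satisfies \eqref{h1}.

\smallskip
\noindent\textbf{Setting (C).}
Here $\Gamma$ is the Kelvin matrix, a positive multiple of
\[
|x|^{2-n}\Big(I+\frac{\gamma(n-2)}{\gamma+2}\,\frac{x\otimes x}{|x|^2}\Big).
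\]
If $y$ is neither parallel nor orthogonal to $e$, then $\Gamma(y)e$ is not parallel to $e$. So there is $b_1$ with $b_1\cdot e>0>b_1\cdot\Gamma(y)e$. Let $\sigma_1$ be a small multiple of a bump function supported close to $y$. Then $b_1\cdot h_1>0$ everywhere and $e\cdot h_1(0)>1$, so \eqref{h1} holds.

\smallskip
In all three settings, put $V_1=\sum_i\sigma_i\mathsf V(h_1,b_i)$. This potential is smooth, takes values in $\cC\cup\{0\}$ and vanishes near the origin, and $h_1+\Gamma*(V_1h_1)=e$. After a dilation we may assume that $\operatorname{supp}V_1\subset B_1$ and that $|h_1-e|\le\frac1{20}$ outside $B_1$.

Take $0\le\psi\in C_0^\infty(B_3)$ with $\psi>0$ on $\overline{B_2}$. The operator
\[
\Lambda_th=h+\Gamma*\big((V_1+t\psi)h\big)
\]
on $C(\overline{B_3},\K)$ is a compact perturbation of the identity. Suppose that $\Lambda_0h=0$, and let $f=V_1h$. The Fourier transform of $\Gamma$ is positive definite at each point, so
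\[
\int V_1h\cdot h\,dx=-\int f\cdot(\Gamma*f)\,dx\le0 .
\]
This forces $f=0$, and then $h=0$. By the Fredholm alternative $\Lambda_0$ is invertible, and so is $\Lambda_t$ for small $t>0$.

Let $V_0=V_1+t\psi$ and $h_0=\Lambda_t^{-1}e$, extended to $\R^n$ by $h_0=e-\Gamma*(V_0h_0)$. Then $Lh_0+V_0h_0=0$, so $h_0$ is smooth, and the decay in (ii) follows from the formula for $h_0$. Since $h_0\to h_1$ uniformly on $\R^n$ as $t\to0$, properties (i)--(iii) hold for small $t>0$.
\end{proof}

\subsection{Gluing}
We now insert many small, amplified copies of $h_0$ into the region where $|h_0|>1$.

\begin{lemma}\label{lem:glue}
There are $\rho\in(0,1)$, a smooth function $H:\R^n\to\K$, and maps
\[
F_j(x)=x_j+\rho O_jx,\qquad\Theta_j=\theta_jR_j,\qquad j=1,\dots,J,
\]
with $J\ge2$, $\theta_j>1$ and $(R_j,O_j)$ as in {\rm(P2)}, such that:
\begin{itemize}
\item[(i)] the balls $F_j(\overline{B_1})$ are disjoint and contained in $B_{1/2}$, and
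\begin{equation}\label{critical}
\rho^{\,n-2mq}\sum_{j=1}^J\theta_j^q=1;
\end{equation}
\item[(ii)] $H=h_0$ outside $B_{1/2}$, and $H=\Theta_jh_0\circ F_j^{-1}$ on $F_j(B_1)$;
\item[(iii)] $LH+V_GH=0$ on $G=B_1\setminus\bigcup_jF_j(B_1)$, where $V_G$ is measurable and takes values in a compact subset of $\cC$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $a=h_0(0)$. Fix $r\in(0,\frac18)$ so that, on $\overline{B_{4r}}$, the potential $V_0$ is a positive scalar, $|h_0|>1$ and $|h_0-a|\le\frac1{10}|a|$. For small $\delta>0$, let $x_1,\dots,x_J$ be the points of $\delta\mathbb Z^n\cap B_r$. Put $\theta_j=|h_0(x_j)|$, choose $R_j,O_j$ by (P2) so that $\Theta_je=h_0(x_j)$, and define $\rho$ by \eqref{critical}.

In this proof constants do not depend on $\delta$. We have $\rho^{n-2mq}\approx\delta^n$. Therefore, as $\delta\to0$,
\[
\frac\rho\delta\to0\qquad\text{and}\qquad\epsilon:=\delta^{-n}\rho^{n-2m}\approx\rho^{2m(q-1)}\to0 .
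\]
In particular we may assume that $3\rho<\frac\delta2<r$, and then (i) holds.

Let $\varphi_i=\Theta_i\varphi\circ F_i^{-1}$. Outside $F_i(B_1)$ we have $|D^k\varphi_i(x)|\le c\rho^{n-2m}|x-x_i|^{2m-n-k}$ for $k\le2m$. Comparing the lattice sum of $|x-x_i|^{2m-n}$ with an integral, we get for $x\in B_1$
\begin{equation}\label{tails}
\sum_{i:\,|x-x_i|\ge\delta/2}|D^k\varphi_i(x)|\le c\,\delta^{-k}\epsilon,\qquad\quad\sum_i|D^k\varphi_i(x)|\le c\,\epsilon\ \text{ if }|x|\ge3r .
\end{equation}
Take $\chi\in C_0^\infty(B_{4r})$ and $\eta\in C_0^\infty(B_2)$, with values in $[0,1]$, such that $\chi=1$ on $B_{3r}$ and $\eta=1$ on $B_1$. Let $\widetilde H=h_0+\chi\sum_i\varphi_i$. Define $H=\widetilde H$ outside $\bigcup_jF_j(B_2)$, and
\[
H\circ F_j=\eta\,\Theta_jh_0+(1-\eta)\,\widetilde H\circ F_j\quad\text{on }B_2 .
\]
Then $H$ is smooth and (ii) holds. We claim that, for small $\delta$,
\begin{equation}\label{sign}
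-LH\cdot H>0\quad\text{on }\ \overline{B_{4r}}\setminus\bigcup_jF_j(B_1).
\end{equation}

Consider first the shells $F_j(\overline{B_2}\setminus B_1)$. On $\overline{B_2}$,
\[
\widetilde H\circ F_j-\Theta_jh_0=h_0\circ F_j-h_0(x_j)+\sum_{i\ne j}\varphi_i\circ F_j .
\]
By \eqref{tails}, the $C^{2m}(\overline{B_2})$ norm of this function is at most $c(\rho+\epsilon)$. Hence $\Theta_j^{-1}H\circ F_j\to h_0$ in $C^{2m}(\overline{B_2})$, uniformly in $j$. On $\overline{B_2}\setminus B_1$ the function $-Lh_0\cdot h_0=V_0|h_0|^2$ has a positive minimum. By (P2) and scaling, \eqref{sign} holds on the shells.

Next let $x\in\overline{B_{4r}}\setminus\bigcup_jF_j(B_2)$. The function $L\varphi_i$ is supported in $F_i(B_3)\subset B_{2r}$. So the second inequality in \eqref{tails} gives
\[
-LH(x)=V_0(x)h_0(x)+\sum_i\rho^{-2m}V_0(F_i^{-1}x)\big(h_0(x_i)+\varphi_i(x)\big)+O(\epsilon).
\]
Here the $V_0(F_i^{-1}x)$ are nonnegative scalars. For every $i$ we have $|\varphi_i(x)|\le\frac{11}{100}|a|$, and $|x-x_i|<\frac\delta2$ for at most one $i$. Thus, for small $\delta$, all the vectors $H(x)$, $h_0(x)$ and $h_0(x_i)+\varphi_i(x)$ lie within distance $\frac14|a|$ of $a$. Any two such vectors have inner product at least $\frac14|a|^2$. Consequently
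\[
-LH(x)\cdot H(x)\ge\tfrac14|a|^2\min_{\overline{B_{4r}}}V_0-c\,\epsilon>0,
\]
and \eqref{sign} is proved.

Fix such a $\delta$. Let $V_G=\mathsf V(H,-LH)$ on the compact set in \eqref{sign}, and let $V_G=V_0$ on $B_1\setminus\overline{B_{4r}}$, where $H=h_0$. This gives (iii).
\end{proof}

\subsection{Proof of Theorem~\ref{thm2}}
We iterate Lemma~\ref{lem:glue}. From now on constants may depend on all the objects in that lemma.

\smallskip
\noindent\textit{Step 1. The potential.}
For a word $\bj=(j_1,\dots,j_k)$ of length $|\bj|=k\ge0$, put
\[
F_\bj=F_{j_1}\circ\dots\circ F_{j_k},\qquad\Theta_\bj=\Theta_{j_1}\cdots\Theta_{j_k},\qquad\theta_\bj=\theta_{j_1}\cdots\theta_{j_k}.
\]
The $J^k$ balls $F_\bj(\overline{B_1})$ of generation $k$ are disjoint and have radius $\rho^k$. Let
\[
E=\bigcap_k\bigcup_{|\bj|=k}F_\bj(\overline{B_1}),\qquad d(x)=\operatorname{dist}(x,E),
\]
and define $s$ by $J\rho^s=1$. Since $\theta_j>1$, identity \eqref{critical} implies that
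\begin{equation}\label{dim}
s<n-2mq .
\end{equation}
In particular $|E|=0$. The sets $F_\bj(G)$ form a partition of $B_1\setminus E$. Define $V=I$ outside $B_1$, and
\[
V=\rho^{-2m|\bj|}\,\Theta_\bj\,(V_G\circ F_\bj^{-1})\,\Theta_\bj^{-1}\quad\text{on }F_\bj(G).
\]
By Lemma~\ref{lem:glue}(iii) and (P2), the potential $V$ is $\cC$-valued and satisfies \eqref{sector}. Moreover $|V|\approx\rho^{-2m|\bj|}$ on $F_\bj(G)$.

\smallskip
\noindent\textit{Step 2. The reverse H\"older condition.}
Let $|\bj|=k$. The ball $F_\bj(B_1)$ meets $E$. The set $F_\bj(G)$ misses the open balls of generation $k+1$, while $E$ is covered by their concentric halves. Hence $\frac12\rho^{k+1}\le d\le2\rho^k$ on $F_\bj(G)$, and so $|V|\approx1+d^{-2m}$ on $\R^n$. It is therefore enough to show that $d^{-2m}\in\cB_q$.

Let $Q$ be a cube of diameter $\ell$. If $\operatorname{dist}(Q,E)\ge\ell$, then $d$ is comparable to a constant on $Q$. Otherwise $d\le2\ell$ on $Q$. In that case choose $k\ge0$ with $\rho^k\approx\min\{\ell,1\}$. By disjointness, only a bounded number of balls of generation $k$ lie within distance $2\ell$ of $Q$. Each of them contains $\rho^{-s(l-k)}$ balls of generation $l\ge k$. It follows that
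\[
|\{x\in Q:d(x)\le t\}|\le c\,(\ell/t)^s\,t^n,\qquad0<t\le2\ell .
\]
Summing over dyadic values of $t$ and using \eqref{dim}, we obtain
\[
(d^{-2mq})_Q\le c\,\ell^{-2mq}\le c\,(d^{-2m})_Q^q .
\]
Thus $V\in\cS_q$.

\smallskip
\noindent\textit{Step 3. The test functions.}
Define smooth functions by
\[
v_0=h_0,\qquad v_{k+1}=v_k+\sum_{|\bj|=k}\Theta_\bj\,(H-h_0)\circ F_\bj^{-1}.
\]
Lemma~\ref{lem:glue}(ii) and induction give
\[
v_k=\begin{cases}\Theta_\bj H\circ F_\bj^{-1}&\text{on }F_\bj(G),\text{ if }|\bj|<k,\\[2pt]
\Theta_\bj h_0\circ F_\bj^{-1}&\text{on }F_\bj(B_1),\text{ if }|\bj|=k.\end{cases}
\]
Take $\xi\in C_0^\infty(B_1)$ with $\xi=1$ on $B_{3/4}$, and put $u_k=\xi v_k$ for $k\ge1$. By \eqref{critical},
\begin{equation}\label{sumone}
\sum_{|\bj|=l}\rho^{\,l(n-2mq)}\theta_\bj^q=1\quad\text{for every }l .
\end{equation}

On $G$ we have $u_k=\xi H$, which does not depend on $k$. On $F_\bj(G)$ with $1\le|\bj|<k$ we have $Lu_k+Vu_k=0$. On $F_\bj(B_1)$ with $|\bj|=k$, the self-similarity of $V$ gives
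\[
Lu_k+Vu_k=\rho^{-2mk}\,\Theta_\bj\,(Lh_0+Vh_0)\circ F_\bj^{-1}.
\]
Changing variables and using \eqref{sumone}, we find
\[
\|Lu_k+Vu_k\|_q^q=\int_G|L(\xi H)+V\xi H|^q\,dx+\int_{B_1}|Lh_0+Vh_0|^q\,dx .
\]
The right hand side is finite and independent of $k$. In the same way, $\|u_k\|_q^q\le c\sum_{l\ge0}\rho^{2mql}<\infty$. On the other hand, by \eqref{sumone} the generations $1,\dots,k-1$ contribute equally to $\|Vu_k\|_q^q$, so
\[
\|Vu_k\|_q^q\ge(k-1)\int_G|V_GH|^q\,dx .
\]
The last integral is positive, because $V_G$ is invertible and $H=h_0\ne0$ near $\partial B_1$. Hence $\|Vu_k\|_q\to\infty$.\qed

\end{document}
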